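# Optimal rates for recovering the width of a slowly varying waveguide from near-resonant surface data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niclas and Seppecher reconstructed the width of an acoustic waveguide of slope at most $\eta$ from surface measurements, with error $O(\eta^{4/3})$ plus a noise term. We determine the optimal error. For their class of profiles and relative noise $\sigma\ge\eta^2$, it is $\eta\sigma^{1/2}+(\eta\sigma)^{4/5}$. For smaller noise we obtain $O(\eta^2)$. We prove the corresponding result for every higher smoothness. The reconstruction is a local finite-dimensional fit and needs no lower bound on the slope.

## 1. Introduction

### Setting

In $\Omega_h=\{(x,y):0<y<h(x)\}$ we consider weak solutions of
$$\Delta u+k^2u=0,\qquad\text{with homogeneous Neumann conditions on both walls.}\tag{1}$$
The problem is to find $h$ from noisy values of $d(x)=u(x,0)$.

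Fix integers $N\ge1$ and $m\ge2$, numbers $0<h_-<h_+$, $\ell>0$ and $0<\theta_0\le1$, and a compact interval of positive length
$$\mathcal K\subset\big((N-1)\pi/h_-,\ (N+1)\pi/h_+\big).$$
Let $\mathcal H_m(\eta)$ be the set of $h\in W^{m,\infty}(\mathbb R)$ such that
$$h_-\le h\le h_+,\qquad \|h^{(j)}\|_\infty\le\eta^j\quad(1\le j\le m),$$
and $h'=0$ outside some interval $I_h$ of length $\ell/\eta$. For $m=2$ this is essentially the class of [1, 2].

Put $e_0=1$ and $e_n(s)=\sqrt2\cos n\pi s$. Mode $n$ has profile $h^{-1/2}e_n(y/h)$ and squared wavenumber $Q_n=k^2-n^2\pi^2/h^2$. For $k\in\mathcal K$, only $Q_N$ can vanish.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the fixed parameters, and never on $\eta$, $h$, $k$ or the noise.

### Previous results

To my knowledge, the best error bound for this problem is that of Niclas and Seppecher [1, Theorems 2 and 3], which builds on Bonnetier, Niclas, Seppecher and Vial [2]. Let $h$ be increasing, and let $k=N\pi/h(x^\star)$ with $h'(x^\star)\ge\theta\eta$. On a window of length $\asymp\eta^{-1/3}$, they fit $d$ by $z\,\mathrm{Ai}(\alpha(x^\star-x))$, where $\alpha\asymp\eta^{1/3}$. At the reconstructed resonant points they obtain the error
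$$C(\eta^{4/3}+\eta\zeta),$$
where $\zeta$ is the root-mean-square noise.

The constant $C$ blows up as $\theta\to0$. It also contains the stability constant of the fit, which depends on $z$ and $\alpha$. Making this dependence explicit by rescaling, the bound reads
$$\eta^{4/3}+\eta^{2/3}\sigma,\qquad \sigma=\zeta/|z|.\tag{2}$$
The noise term is $\eta\zeta$ when $|z|\asymp\eta^{-1/3}$.

Later work treats measurements on a cross-section [3], elastic plates [4] and experiments [5]. I know of no improvement of (2) and of no lower bound.

### New results

An *illumination* at frequency $k$ is a bounded solution $u_k$ of (1) in $\Omega_h$ with the two properties below. Amplitudes refer to the waves $Q_n^{-1/4}e^{\pm i\sqrt{Q_n}x}h^{-1/2}e_n(y/h)$ in the two straight ends.

- The squared moduli of all incoming amplitudes sum to at most 1.
- If mode $N$ propagates in the right end, its incoming amplitude there has modulus at least $\theta_0$.

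The amplitudes need not be known. Data at noise level $\sigma$ are measurable functions $\tilde d_k$ with
$$|\tilde d_k(x)-d_k(x)|\le\sigma\Big(1+\sup_{|x'-x|\le\eta^{-1/3}}|d_k(x')|\Big).\tag{3}$$
This allows both absolute and relative noise. Define
$$\mathcal R_m(\eta,\sigma)=\eta^m+(\eta^2\sigma)^{\frac m{m+2}}+(\eta\sigma)^{\frac{2m}{2m+1}}.$$
To a length $L$ we always associate
$$\kappa=(L^{-2}+\eta L)^{1/2},\qquad R=L+\eta^{-1/4}.$$

**Theorem 1.** There are $L_0\ge1$ and $\eta_0,\sigma_0\in(0,1)$ such that the following holds for $\eta\le\eta_0$ and $0\le\sigma\le\sigma_0$. Set
$$L=\max\Big\{L_0,\ (\sigma\eta^{-m})^{\frac1{m+2}},\ \eta^{-1}(\eta\sigma)^{\frac2{2m+1}}\Big\}.\tag{4}$$

**(a) Upper bound.** Let $h\in\mathcal H_m(\eta)$, and let $x_0$ satisfy $h(x)\ge h(x_0)$ for all $x\ge x_0$. Let $K\subset\mathcal K$ be a finite set containing some $k_*$, not known in advance, with
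$$5\kappa^2\le h(x_0)-N\pi/k_*\le6\kappa^2.\tag{5}$$
From data (3) for $k\in K$ and $|x-x_0|\le R$, the estimator of Section 5 gives
$$|\hat h(x_0)-h(x_0)|\lesssim\mathcal R_m(\eta,\sigma).$$

**(b) Lower bound.** Suppose that $\mathcal K\subset(N\pi/h_+,N\pi/h_-)$, as in [1], that $\ell$ is large enough, and that $\sigma\ge\eta^m$. There are nondecreasing $h,h^\sharp\in\mathcal H_m(\eta)$ with
$$|h(0)-h^\sharp(0)|\gtrsim\mathcal R_m(\eta,\sigma)$$
that admit the same data (3) for all $x\in\mathbb R$ and all $k\in\mathcal K$. Both are illuminated by the same known incident wave, and $N\pi/h(0)$ is the midpoint of $\mathcal K$.

For nondecreasing $h$, every $x_0$ is allowed in (a). If $\mathcal K$ contains a neighbourhood of $[N\pi/h_+,N\pi/h_-]$, a grid of $O(\kappa^{-2})$ frequencies satisfies (5) at every point, and the estimate holds in $L^\infty(\mathbb R)$.

For $m=2$ the rate is
$$\mathcal R_2=\eta^2+\eta\sigma^{1/2}+(\eta\sigma)^{4/5}.$$
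This improves on [1] in four ways.

- The error for small noise drops from $\eta^{4/3}$ to $\eta^2$ with no extra smoothness, and to $\eta^m$ on $\mathcal H_m(\eta)$.
- The rate $\mathcal R_2$ is of smaller order than (2) both for $\sigma\ll\eta^{2/3}$ and for $\sigma\gg\eta^{2/3}$.
- The hypothesis $h'\ge\theta\eta$ is removed, and the bound holds at all points.
- No method can do better for $\eta^m\le\sigma\le\sigma_0$.

Part (b) also shows that the dependence on $z$ in (2) cannot be ignored. Its fields satisfy $|d_k|\lesssim\eta^{-1/6}$. Hence, for $m=2$, a fixed absolute noise $\zeta$ forces an error $\gtrsim\eta^{14/15}\zeta^{4/5}\gg\eta\zeta$.

Theorem 1 concerns remote sources. Theorem 2 below allows arbitrary sources outside the measurement window, and Corollary 3 improves (2) with the same frequency, window and noise norm as [1]. We treat measurements as functions of $x$, so interpolation errors count as noise. We do not claim optimality for $\sigma<\eta^m$.

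The proofs use several classical ideas: reciprocity-gap identities [6], thin-plate expansions [7], elimination of evanescent modes as in spatial dynamics [8], Liouville–Green and turning-point theory [9], and the local polynomial fits and two-point lower bounds of nonparametric estimation.

## 2. A local reconstruction theorem

Translate so that $x_0=0$, and write $I_r=[-r,r]$. Let $L_0\le L\le\eta^{-m/(m+1)}$. Then $\kappa$ is as small as we wish when $L_0$ is large and $\eta$ is small. We will use
$$L^{-1}\le\kappa,\qquad\eta^{1/3}\le\kappa,\qquad\eta L\le\kappa^2,\qquad\eta\le\kappa/L.$$

Fix $k\in\mathcal K$ and $\Lambda\ge1$. A *candidate* is a pair $(p,W)$. Here $p$ is a real polynomial of degree less than $m$ with
$$|p(0)-N\pi/k|\le6\kappa^2,\qquad|p^{(j)}(0)|\le\eta^j\quad(j\ge1).$$
With $Q^p=k^2-N^2\pi^2/p^2$, the function $W\in C^2(I_L)$ must satisfy
$$|W|\le\Lambda,\qquad|W'|\le\Lambda\kappa,\qquad|W''+Q^pW|\le\Lambda\kappa/L.$$
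Fix $\phi\in C_c^\infty(-1,1)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]$. Put
$$f_i(x)=\phi(x/L)(x/L)^iW(x),\qquad0\le i<m.$$

We now build exact Helmholtz solutions that almost satisfy the Neumann condition on $y=p(x)$. Write $p_0=p(0)$, $D=-i\partial_x$, $\mu^2=k^2-D^2$ and $J=m(m+1)$. All multipliers below are entire functions of $\mu^2$ and act on functions with spectrum in $[-1,1]$.

The Neumann operator on a graph $y=q(x)$ is
$$B_qv(x)=(v_y-q'v_x)(x,q(x)).$$
Its Taylor truncation for $q=p$ is
$$\widehat B_pv=\sum_{j<J}\frac{(p-p_0)^j}{j!}\,\partial_y^j(v_y-p'v_x)\big|_{y=p_0}.$$
Let $V\omega=\mu^{-1}\sin((y-p_0)\mu)\,\omega$ and $E\omega=\omega-\widehat B_pV\omega$. Given $f$, define
$$v^0=\cos(y\mu)\phi(D)f,\qquad\omega=-\sum_{j<J}E^j\widehat B_pv^0,\qquad v=v^0+V\omega,\tag{6}$$
and $T_pf=v_y(\cdot,0)=\cos(p_0\mu)\omega$. Thus $T_p$ is an explicit finite combination of Fourier multipliers and multiplications by polynomials.

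From data $\tilde d$ we form a residual vector $r$ and an $m\times m$ matrix $G$:
$$r_i=\frac1L\int_{I_R}\tilde d\;T_pf_i\,dx,\qquad G_{ij}=\frac1L\int\tilde d\,f_i\,(x/L)^j\,dx.$$
The smallest singular value $s_{\min}(G)$ measures the presence of the resonant mode in the data.

**Theorem 2.** Fix $\Lambda$ and $c_1>0$. Let $L_0$ be large enough and $\eta,\sigma$ small enough. Let $h\in\mathcal H_m(\eta)$, and let $u$ solve (1) over $I_R$, with $|u|\le M$ there. Assume that
$$\|\tilde d-d\|_{L^\infty(I_R)}\le\sigma M\qquad\text{or}\qquad\|\tilde d-d\|_{L^2(I_R)}\le\sigma ML^{1/2}.$$
Put $\varepsilon=(\eta L)^m+\sigma\kappa/L$. Every candidate has the following properties.

**(a)** If $p$ is the Taylor polynomial $p_h$ of $h$ at $0$ of degree $m-1$, then $|r|\lesssim\varepsilon M$.

**(b)** If $s_{\min}(G)\ge c_1M$, then $|p(0)-h(0)|\lesssim\varepsilon+|r|/M$.

No monotonicity or radiation condition is assumed, and other modes need not be filtered out.

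**Corollary 3.** Let $m=2$, $k=N\pi/h(x^\star)\in\mathcal K$ and $\Gamma=\{|x-x^\star|\le r_0\eta^{-1/3}\}$, with $r_0$ fixed. Suppose that $u$ solves (1) over $\Gamma$ and is in the Airy regime of [1], in the sense that for some $z\ne0$ and $0<\alpha\lesssim\eta^{1/3}$,
$$|u|\lesssim|z|,\qquad\|d-z\,\mathrm{Ai}(\alpha(x^\star-\cdot))\|_{L^2(\Gamma)}\lesssim\eta^{1/3}|z|.$$
Let the root-mean-square noise on $\Gamma$ be at most $\varsigma|z|$, with $\eta$ and $\varsigma$ small. There is $c>0$ such that, at any $x_0$ with $|x_0-x^\star|\le c\eta^{-1/3}$, a two-parameter fit recovers $h(x_0)$ with error
$$\lesssim\eta^2+(\eta^{4/3})^{5/9}(\eta^{2/3}\varsigma)^{4/9}+\eta^{2/3}\varsigma.$$
This never exceeds (2) in order, and it is $o(\eta^{4/3})$ when $\varsigma=o(\eta^{2/3})$.

*Proof.* Take $W=1$ and $L_0\le L\le c\eta^{-1/3}$. Then $|Q^p|\lesssim\kappa^2\lesssim\kappa/L$ on $I_L$. So every allowed $p$ gives a candidate, and $p_h$ is allowed.

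For small $c$ we have $I_R\subset\Gamma$, and the Airy factor is at least $1/4$ on $I_L$. The $L^2$ noise hypothesis holds with $M\asymp|z|$ and $\sigma\asymp\varsigma\eta^{-1/6}L^{-1/2}$. Thus $G/z$ is within $O(\eta^{1/3}+\sigma)$ of a uniformly positive definite matrix.

Choose $p$ minimizing $|r|$. If $\sigma$ is small, Theorem 2 bounds the error by a constant times
$$\eta^2L^2+\varsigma\eta^{-1/6}L^{-5/2}.$$
Take for $L$ the point of $[L_0,c\eta^{-1/3}]$ nearest to $(\varsigma\eta^{-13/6})^{2/9}$. Then $\sigma\lesssim\varsigma+\eta^{2/3}$ is small, and the bound follows. ∎

## 3. Proof of Theorem 2

Write $g=\mathcal O(b)$ if
$$|g(x)|\le C_j\,b\,(1+\operatorname{dist}(x,I_L))^{-j}\quad\text{for every }j.$$
For functions of $(x,y)$, this is meant uniformly for bounded $y$. Call a Lipschitz function $f$ *slow* if it is supported in $I_L$, with $|f|\lesssim1$ and $|f'|\lesssim\kappa$.

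Let $q$ range over a bounded set of smooth symbols supported in $[-2,2]$. We use four rules.

1. The operator $q(D)$ preserves $\mathcal O(b)$, because its kernel is a Schwartz function. Hence so do all our multipliers on functions with spectrum in $[-1,1]$.
2. If $f$ is slow, then $q(D)f=q(0)f+\mathcal O(\kappa)$. Indeed, $|f(x-t)-f(x)|\lesssim\kappa|t|$, and this difference vanishes when $|t|<\operatorname{dist}(x,I_L)$.
3. Multiplication by $p-p_0$ or $p'$ does not enlarge the spectrum, and it maps $\mathcal O(b)$ to $\mathcal O(\eta Lb)$.
4. A function $\mathcal O(b)$ has $L^1$ norm $\lesssim bL$ and $L^2$ norm $\lesssim bL^{1/2}$. On $|x|\ge R-1$ it is $\mathcal O(\eta^mb)$.

**Lemma 4.** For $f=f_i$, the function $v$ of (6) satisfies
$$T_pf=\mathcal O(\kappa/L),\qquad B_pv=\mathcal O(\eta^m)\ \text{ on }I_R,$$
$$v_{yy}=-k^2\cos(ky)f+\mathcal O(\kappa),\qquad v_x,\ v_{xy}=\mathcal O(\kappa).$$

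*Proof.* The function $f$ is slow, and $f''+Q^pf=\mathcal O(\kappa/L)$ by the product rule. For $y$ in a compact subset of $(0,\infty)$, we can factor
$$-\mu\sin(y\mu)\phi(D)=q_y(D)\,(\mu^2-N^2\pi^2/y^2),$$
with $q_y$ as in rule 1. Let $\check q_y$ be its kernel. For $x\in I_R$,
$$v^0_y(x,p(x))=\int\check q_{p(x)}(x-t)\Big[(f''+Q^pf)(t)+\big(Q^p(x)-Q^p(t)\big)f(t)\Big]dt.$$
Here $|Q^p(x)-Q^p(t)|\lesssim\eta|x-t|$. Also $p'v^0_x=\mathcal O(\eta)$ and $\eta\le\kappa/L$. Therefore $B_pv^0=\mathcal O(\kappa/L)$ on $I_R$.

Since $(\eta L)^J\le\eta^m$, Taylor's formula gives $(B_p-\widehat B_p)v^0=\mathcal O(\eta^m)$ on $I_R$. Using rule 4 outside $I_R$, we get $\widehat B_pv^0=\mathcal O(\kappa/L)$ on $\mathbb R$.

The term $j=0$ of $\widehat B_pV\omega$ is exactly $\omega$. So every term of $E$ contains a factor $p-p_0$, and $E$ gains a factor $\eta L$ by rules 1 and 3. It follows that $\omega$ and $T_pf$ are $\mathcal O(\kappa/L)$, and that
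$$\widehat B_pv=E^J\widehat B_pv^0=\mathcal O(\eta^m).$$
Taylor's formula again gives $B_pv=\mathcal O(\eta^m)$ on $I_R$. The remaining estimates follow from rule 2 for $v^0$ and rule 1 for $V\omega$. ∎

**Proof of Theorem 2.** Normalize $M=1$, and let $d^+(x)=u(x,h(x))$. Let $v$ be any Helmholtz solution with $v,\nabla v=\mathcal O(1)$. Test (1) with $\vartheta(x)v$, where $\vartheta$ is a cutoff supported in $I_R$ and equal to $1$ on $I_{R-1}$. Integration by parts and rule 4 give
$$\int_{I_R}d\;v_y(x,0)\,dx=\int_{I_R}d^+B_hv\,dx+O(\eta^mL).\tag{7}$$

Write $p_h-p=\sum_{j<m}b_j(x/L)^j$ and $\lambda=|b|+(\eta L)^m$. Then
$$|h-p|+|h'-p'|\lesssim\lambda(1+|x|/L)^m.$$
For the function $v$ built from $f_i$, Lemma 4 gives, on $I_R$,
$$\begin{aligned}B_hv&=B_pv+\int_p^h(v_{yy}-p'v_{xy})\,dy-(h'-p')v_x(x,h)\\&=-k(\sin kh-\sin kp)f_i+\mathcal O(\kappa\lambda+\eta^m).\end{aligned}$$
By Lemma 4 and rule 4, the noise changes $r_i$ by $O(\sigma\kappa/L)$ under either hypothesis. Hence
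$$r_i=-\frac kL\int d^+(\sin kh-\sin kp)f_i\,dx+O(\kappa|b|+\varepsilon).\tag{8}$$
If $p=p_h$, then $b=0$ and $|h-p|\le(\eta L)^m$ on $I_L$. This proves (a).

For (b), let $h_0=h(0)$ and let $f$ be slow. Apply (7) to
$$\cos((y-h_0)\mu)\phi(D)f\qquad\text{and}\qquad\mu^{-1}\sin((y-h_0)\mu)\phi(D)f.$$
By rule 2 and $|h-h_0|\le\eta|x|$, we obtain
$$\sin(kh_0)\int d\,f=O(\kappa L),\qquad\int d^+f=\cos(kh_0)\int d\,f+O(\kappa L).\tag{9}$$
This applies to $f=f_i\,(x/L)^j$.

Let $G^0$ be the matrix $G$ computed from exact data. Since $G-G^0=O(\sigma)$, we have $s_{\min}(G^0)\ge c_1/2$. Some entry of $G^0$ is therefore bounded below in modulus, and (9) gives $\sin kh_0=O(\kappa)$. As $kh_0$ lies in a fixed compact subset of $((N-1)\pi,(N+1)\pi)$, it follows that $kh_0=N\pi+O(\kappa)$.

Both $kh$ and $kp$ are now $N\pi+O(\kappa)$ on $I_L$, so there
$$\sin kh-\sin kp=(-1)^Nk\sum_jb_j(x/L)^j+O(\kappa|b|+\varepsilon).$$
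Insert this in (8) and use the second identity of (9). We get
$$r=-k^2G^0b+O(\kappa|b|+\varepsilon).$$
For small $\kappa$ this implies $|b|\lesssim|r|+\varepsilon$. Since $b_0=h(0)-p(0)$, part (b) follows. ∎

## 4. Reduction to an ordinary differential system

To prove Theorem 1 we need estimates on the true field that are uniform over distances $1/\eta$.

Let $u$ be a bounded solution of (1) in $\Omega_h$. Put
$$U(x,s)=h^{1/2}u(x,sh),\qquad\beta=h'/h,\qquad\mathcal D=s\partial_s+\tfrac12.$$
With inner products in $L^2(0,1)$, the weak form of (1) is
$$\int\Big(\langle U_x-\beta\mathcal DU,\Psi_x-\beta\mathcal D\Psi\rangle+h^{-2}\langle U_s,\Psi_s\rangle-k^2\langle U,\Psi\rangle\Big)dx=0.\tag{10}$$
Its coefficients are uniformly Lipschitz, so the standard local $H^2$ estimates hold up to the boundary with uniform constants.

Define $Y=(Y_0,\dots,Y_N)\in\mathbb C^{2N+2}$ by
$$Y_n=(Y_{n,1},Y_{n,2})=\big(\langle U,e_n\rangle,\ \langle U_x-\beta\mathcal DU,e_n\rangle\big).$$
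Let $U^\perp$ be the projection of $U$ on the modes $n>N$, and let $\nu(x)=\|U^\perp_x\|+\|U_s^\perp\|$. Note that $\sup_s|U^\perp|\le\nu$. The definition of $Y$, and (10) tested with multiples of $e_n$, give
$$Y_{n,1}'=Y_{n,2}+\beta\langle\mathcal DU,e_n\rangle,\qquad Y_{n,2}'=-Q_nY_{n,1}-\beta\langle U_x-\beta\mathcal DU,\mathcal De_n\rangle.$$
Separating the contribution of the modes $n\le N$, we obtain
$$Y'=(A_h+\beta A_1)Y+\mathbf r,\qquad A_h=\bigoplus_{n\le N}\begin{pmatrix}0&1\\-Q_n&0\end{pmatrix}.\tag{11}$$
The matrix $A_1$ is constant, and its diagonal blocks are $\langle\mathcal De_n,e_n\rangle\operatorname{diag}(1,-1)$. The remainder has the form
$$\mathbf r=\beta\,l_1(U^\perp_x,U^\perp_s)+\beta^2\,l_2(Y,U^\perp_s),\tag{12}$$
with fixed bounded linear maps $l_1,l_2$.

There is a matrix $P$, smooth in $(h,k)$, with $A_hP-PA_h=A_1$. The off-diagonal blocks solve Sylvester equations, which are uniquely solvable because different blocks of $A_h$ have disjoint spectra. On the diagonal, take $\langle\mathcal De_n,e_n\rangle\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

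Direct differentiation now shows the following. If $X'=(A_h+\beta A_1)X+H$, then $Z=(1+\beta P)X$ satisfies
$$Z'=A_hZ+(1+\beta P)H+O(\eta^2|X|)\mathbf 1_{I_h}.\tag{13}$$

Write $\|\cdot\|_x$ for the norm of $L^2(x-1,x+1)$.

**Lemma 5.** For small $\eta$ and every $x$,
$$\|\nu\|_x\lesssim\eta|Y(x)|,\qquad\sup_y|u(x,y)|\lesssim|Y(x)|.$$
Moreover, $Z=(1+\beta P)Y$ satisfies $Z'=A_hZ+F$, where $F$ is supported in $I_h$ and $\|F\|_x\lesssim\eta^2|Z(x)|$.

*Proof.* Put $\tau=\max(-Q_N,0)^{1/2}$. Since $-Q_{N+1}-\tau^2\gtrsim1$, we can fix $\gamma>0$ with $(\tau+2\gamma)^2\le-Q_{N+1}-\gamma$. For $x_1\in\mathbb R$, let
$$\rho(x)=\exp\Big(-\Big|\int_{x_1}^x(\tau+2\gamma)\Big|\Big).$$
Take $\Psi=\rho^2U^\perp$ in (10). This is legitimate because $U$ is uniformly locally in $H^1$. The real part of the terms without $\beta$ equals
$$\int\|(\rho U^\perp)_x\|^2+\rho^2\Big(h^{-2}\|U^\perp_s\|^2-\big(k^2+(\tau+2\gamma)^2\big)\|U^\perp\|^2\Big)dx.$$
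This is $\gtrsim\|\rho\nu\|_{L^2}^2$, because $\|U_s^\perp\|\ge(N+1)\pi\|U^\perp\|$. The other terms are $O\big(\eta\int\rho^2(|Y|+\nu)\nu\big)$. Hence
$$\|\rho\nu\|_{L^2}\lesssim\eta\|\rho Y\|_{L^2}.\tag{14}$$

Next let $\mathsf y^2=\sum_{n\le N}\big((|Q_n|+\gamma^2)|Y_{n,1}|^2+|Y_{n,2}|^2\big)$, so that $\mathsf y\asymp|Y|$. We have
$$\frac{|Q_n|+\gamma^2-Q_n}{(|Q_n|+\gamma^2)^{1/2}}\le2\tau+\gamma.$$
Thus (11) gives $|\mathsf y'|\le(\tau+\gamma)\mathsf y+C\eta\nu$ for small $\eta$. By Gronwall's inequality,
$$\rho\mathsf y(x)\le e^{-\gamma|x-x_1|}\mathsf y(x_1)+C\eta\int e^{-\gamma|x-t|}\rho\nu(t)\,dt.$$
Young's inequality gives $\|\rho Y\|_{L^2}\lesssim|Y(x_1)|+\eta\|\rho\nu\|_{L^2}$. Together with (14), this yields
$$\|\rho Y\|_{L^2}\lesssim|Y(x_1)|,\qquad\|\rho\nu\|_{L^2}\lesssim\eta|Y(x_1)|.$$
The bound on $u$ follows from the local $H^2$ estimate and Sobolev embedding. The bound on $F$ follows from (11)–(13). ∎

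## 5. The estimator and the upper bound

Take $x_0=0$. The choice (4) satisfies $L\le\eta^{-m/(m+1)}$ and
$$(\eta L)^m\asymp\mathcal R_m,\qquad\frac{\sigma\kappa}L\le2(\eta L)^m,\qquad(\eta L)^m\frac L\kappa\le\max(\sigma,L_0^{m+2}\eta^m).\tag{15}$$

For each $k\in K$, consider the polynomials $p$ of Section 2 with $5\kappa^2\le p(0)-N\pi/k\le6\kappa^2$. For each such $p$, consider the solutions of
$$W''+Q^pW=0,\qquad|W(0)|^2+\kappa^{-2}|W'(0)|^2=1.$$
These pairs depend on $m+3$ real parameters.

On $I_L$ we have $|p-p(0)|\le2\kappa^2$. Hence $Q^p\asymp\kappa^2$ and $\int_{I_L}|(Q^p)'|/Q^p\lesssim1$. Differentiating $|W|^2+|W'|^2/Q^p$ shows that the propagator of this equation is bounded on $I_L$ in the norm $|W|+|W'|/\kappa$, in both directions. In particular,
$$|W|+|W'|/\kappa\asymp1\quad\text{on }I_L.\tag{16}$$
So these pairs are candidates for a fixed $\Lambda$.

**The estimator.** Accept $(k,p,W)$ if
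$$s_{\min}(G)\ge c_2\kappa^{-1/2}\qquad\text{and}\qquad|r|\le C_2(\eta L)^m\kappa^{-1/2}.$$
Among the accepted triples, choose any one with the largest $k$, and set $\hat h(0)=p(0)$. The constants $c_2,C_2$ depend only on the fixed parameters and are chosen in Step 2.

**Proof of Theorem 1(a).**

*Step 1: the size of the field.* Let $k\ge k_*$ and $R_1=L+3\eta^{-1/3}$, so that $\eta R_1\le4\kappa^2$. By (5) and the hypothesis on $x_0$, we have $h-N\pi/k\ge\kappa^2$ on $[-R_1,\infty)$. Thus $Q_N\gtrsim\kappa^2$ there.

On this half-line, with $Z$ from Lemma 5, put
$$\alpha_n=Q_n^{-1/4},\qquad X_n=\big(Z_{n,1}/\alpha_n,\ \alpha_nZ_{n,2}-\alpha_n'Z_{n,1}\big).$$
Since $|\alpha_n\alpha_n'|\lesssim\eta\kappa^{-3}\le1$, we have $|X_n|\asymp|Z_{n,1}|/\alpha_n+\alpha_n|Z_{n,2}|$. A computation gives
$$X_n'=\alpha_n^{-2}\begin{pmatrix}0&1\\-1&0\end{pmatrix}X_n-\alpha_n\alpha_n''\begin{pmatrix}0\\X_{n,1}\end{pmatrix}+O(\kappa^{-1/2}|F|).$$
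The first term preserves $|X_n|$. For the second,
$$\alpha_n\alpha_n''=-\tfrac14Q_n''Q_n^{-3/2}+\tfrac5{16}Q_n'^2Q_n^{-5/2}.$$
We have $\int|Q_n''|Q_n^{-3/2}\lesssim\eta\kappa^{-3}\le1$, and integration by parts gives the same bound for $\int Q_n'^2Q_n^{-5/2}$. So $\int|\alpha_n\alpha_n''|\lesssim1$. By Lemma 5, the integral of the third term is
$$\lesssim\eta\kappa^{-1}\sup|X|\le\eta^{2/3}\sup|X|.$$

In the right end, $|X_n|^2$ is twice the sum of the squared moduli of the incoming and outgoing amplitudes of mode $n$. Conservation of the flux $\operatorname{Im}\int\bar uu_x\,dy$ gives $|X|\le2$ there, and $|X_N|\ge\theta_0$ there by assumption. Gronwall's inequality in both directions now gives
$$|X|\lesssim1,\qquad|X_N|\asymp1\qquad\text{on }[-R_1,\infty).$$
By Lemma 5, $|u_k|\le M:=C\kappa^{-1/2}$ there, with $M\ge1$. By (3), the noise on $I_R$ is at most $2\sigma M$. Thus Theorem 2 applies for every $k\ge k_*$, with $\varepsilon\lesssim(\eta L)^m$.

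*Step 2: a triple with $k=k_*$ is accepted.* Take $k=k_*$ and $p=p_h$. On $I_L$ we have $Q_N\asymp\kappa^2$ and $|Q_N-Q^p|\lesssim(\eta L)^m$. Choose $W$ with $(W,W')(0)=\overline{Z_N(0)}/a_*$, where $a_*>0$ is the normalizing factor. By Step 1, $a_*\asymp\kappa^{-1/2}$.

Duhamel's formula, Lemma 5 and (15) give, on $I_L$,
$$|Z_{N,1}-a_*\overline W|\lesssim a_*\big((\eta L)^m+\eta^2\big)L/\kappa=o(a_*).$$
Here $o(1)$ denotes a quantity made small by taking $L_0$ large and then $\eta_0,\sigma_0$ small. The modes $n<N$ contribute $O(1)=o(a_*)$ to $d$. By Lemma 5, $U^\perp$ contributes $O(\eta a_*)$ in local $L^2$ norm. Therefore
$$G_{ij}=a_*\Big(\sqrt{2/h(0)}\int\phi(t)\,t^{i+j}\,|W(Lt)|^2dt+o(1)\Big).$$

By (16) and $|W''|\lesssim\kappa^2$, every interval of length $1/\kappa\le L$ in $I_L$ contains a subinterval of comparable length on which $|W|\gtrsim1$. So $|W(Lt)|\gtrsim1$ on a subset of $[-\frac12,\frac12]$ of measure $\gtrsim1$. By the Remez inequality, a polynomial of degree less than $m$ with unit coefficient vector has $L^2$ norm $\gtrsim1$ on such a set.

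The matrix of integrals is therefore uniformly positive definite, and $s_{\min}(G)\ge c_2\kappa^{-1/2}$ for a fixed $c_2>0$. Theorem 2(a) gives the bound on $r$ for a fixed $C_2$.

*Step 3.* By Step 2, the selected triple has $k\ge k_*$. By Step 1 and Theorem 2(b),
$$|p(0)-h(0)|\lesssim(\eta L)^m\asymp\mathcal R_m.\qquad∎$$

## 6. The lower bound

We prove Theorem 1(b). In this section $L$ is given by (4) with $L_0=1$. Let $a=c(\eta L)^m$, where $c>0$ is a small constant. Since $\sigma\ge\eta^m$, (15) gives
$$a\asymp c\,\mathcal R_m,\qquad a\min\big(L^2,\sqrt{L/\eta}\big)\lesssim c\sigma,\qquad a\sqrt{L/\eta}\lesssim c.\tag{17}$$
For $L\le\eta^{-1/3}$, the last bound uses $a\le c\eta^{4/3}$. Implied constants in this section do not depend on $c$.

### Step 1: the two profiles

Choose a smooth nondecreasing function $H$ that goes from $h_-$ to $h_+$ on an interval of length $\ell$. We require that $H'>0$ wherever $h_-<H<h_+$, that $|H^{(j)}|\le\frac12$ for $1\le j\le m$, and that $N\pi/H(0)$ is the midpoint of $\mathcal K$. This is possible for large $\ell$. Put $h(x)=H(\eta x)$ and
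$$q_n=\frac{(N^2-n^2)\pi^2}{h(0)^2},\qquad\Pi(\lambda)=\lambda\prod_{0\le n<N}(\lambda^2+q_n),$$
$$g(x)=ax\,\phi(x/L),\qquad\chi=\Pi(\partial_x)g,\qquad h^\sharp=he^\chi.$$
The factor $\Pi$ will cancel the leading scattering into each mode.

The function $\chi$ is supported in $I_L$, with $|\chi^{(j)}|\lesssim aL^{-j}$ and $\chi(0)=a\prod q_n$. Also $aL^{-j}\le c\eta^j$ for $j\le m$, and $h'\gtrsim\eta$ on $I_L$. For small $c$, therefore, $h^\sharp$ is nondecreasing and belongs to $\mathcal H_m(\eta)$, and $|h^\sharp(0)-h(0)|\asymp a$.

Fix $k\in\mathcal K$. Let $u$ and $u^\sharp$ be the solutions whose only incoming wave is mode $N$ from the right, with amplitude 1. They exist by the usual Fredholm argument, since $k$ is not a threshold of either end. Quantities without $\sharp$ refer to $h$, and $\delta$ denotes a difference, as in $\delta Y=Y^\sharp-Y$.

### Step 2: a Green function estimate

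The function $Q_N$ has one zero $x^\star$, and $|Q_N|\asymp\eta|x-x^\star|$ on $I_h$. Put
$$w=(|Q_N|+\eta^{2/3})^{-1/4},\qquad S(x)=\int_x^\infty\tau,\qquad\mathcal E=1+we^{-S},\qquad\|Z\|_*=\sup\frac{|Z|}{\mathcal E}.$$
Then $1\le\mathcal E\lesssim w\le\eta^{-1/6}$, and
$$\int_{I_h}w^2\lesssim\eta^{-1},\qquad\int_{I_L}w^2\lesssim\sqrt{L/\eta}.\tag{18}$$

We use the uniform Airy approximation at a simple turning point [9, Chapter 11, §3], in the variable $\eta x$. It gives solutions $\psi_\pm$ of $\psi''+Q_N\psi=0$, with $\psi_-$ real and decaying at $-\infty$ and $\psi_+$ outgoing at $+\infty$. Their Wronskian has modulus $\asymp1$, and
$$w^{-1}|\psi_\pm|+w|\psi_\pm'|\asymp e^{\pm S},\tag{19}$$
uniformly for $k\in\mathcal K$.

Let $Z$ be a bounded solution of $Z'=A_hZ+F$ with no incoming wave, where $F$ is supported in $I_h$. We claim that
$$\|Z\|_*\lesssim\int\Big(\sum_{n<N}|F_n|+\frac{|F_{N,1}|+w^2|F_{N,2}|}{\mathcal E}\Big)\lesssim\int\frac{w^2|F|}{\mathcal E}.\tag{20}$$
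For $n<N$ the Green matrix is bounded, by the Liouville–Green approximation [9, Chapter 6]. For $n=N$, variation of constants and (19) give
$$|Z_N(x)|\lesssim w(x)\int e^{-|S(x)-S(t)|}\big(w^{-1}|F_{N,1}|+w|F_{N,2}|\big)(t)\,dt.$$
It thus suffices to show that $\Theta=\mathcal E/w=w^{-1}+e^{-S}$ satisfies
$$\Theta(t)\lesssim e^{|S(x)-S(t)|}\Theta(x).$$
To the right of $x^\star$ we have $\Theta\asymp1$. To the left, $|(\log w)'|\lesssim\eta/(\tau^2+\eta^{2/3})$. So $|(\log w)'|\le\tau=|S'|$ there, except on an interval of length $O(\eta^{-1/3})$ on which it is $O(\eta^{1/3})$. This proves (20).

Let $Y^0$ vanish in the blocks $n<N$, and let $Y^0_N$ be the multiple of $(\psi_-,\psi_-')$ with incoming amplitude 1. By (19),
$$|Y^0|\lesssim we^{-S},\qquad|(Y^0)'|\lesssim w^{-1}e^{-S}.\tag{21}$$
Apply (20) to $(1+\beta P)Y-Y^0$, using Lemma 5 and (18). This gives $\|Y-Y^0\|_*\lesssim\eta\|Y\|_*$, and hence
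$$\|Y-Y^0\|_*\lesssim\eta.\tag{22}$$

### Step 3: reduction to single scattering

Let $D_*=\|\delta Y\|_*$, which is finite. By (22) and Lemma 5,
$$|Y^\sharp|\lesssim(1+D_*)\mathcal E,\qquad\|\nu^\sharp\|_x\lesssim\eta(1+D_*)\mathcal E(x).$$
Let $\nu_\delta$ be the quantity $\nu$ formed from $\delta U$. The coefficients of the two forms (10) differ by $O(a)$ in $W^{1,\infty}$. Subtract the two equations and test with $\rho^2\delta U^\perp$, as in the proof of (14). This gives
$$\|\rho\nu_\delta\|_{L^2}\lesssim\eta\|\rho\,\delta Y\|_{L^2}+a\|\rho(|Y^\sharp|+\nu^\sharp)\|_{L^2}.$$
Since $|(\log\mathcal E)'|\le\tau+\gamma$ for small $\eta$, it follows that
$$\|\nu_\delta\|_x\lesssim\big(\eta D_*+a(1+D_*)\big)\mathcal E(x).\tag{23}$$
By (12), $\delta\mathbf r$ is supported in $I_h$ and satisfies
$$\|\delta\mathbf r\|_x\lesssim\big(\eta^2D_*+\eta a(1+D_*)\big)\mathcal E(x).$$

Subtracting the two systems (11) gives
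$$\delta Y'=(A_h+\beta A_1)\delta Y+\delta A\,Y^\sharp+\delta\mathbf r,\qquad\delta A=A_{h^\sharp}-A_h+\chi'A_1.$$
The matrix $\delta A$ is $O(a)$ and is supported in $I_L$, and $\|Y^\sharp-Y^0\|_*\lesssim\eta+D_*$.

Let $Z^1$ be the bounded solution of $Z'=A_hZ+\delta A\,Y^0$ with no incoming wave. Then (13), (18) and (20) give
$$D_*\lesssim\|Z^1\|_*+a+\big(\eta+a\sqrt{L/\eta}\big)D_*.$$
By (17), the last term can be absorbed when $c$ is small. Thus
$$D_*\lesssim\|Z^1\|_*+a.\tag{24}$$

### Step 4: the single-scattering term

We claim that
$$\|Z^1\|_*\lesssim a\min\big(L^2,\sqrt{L/\eta}\big).\tag{25}$$
The bound $a\sqrt{L/\eta}$ is immediate from (18) and (20). It remains to prove the bound $aL^2$ for $L\le\eta^{-1/3}$.

Expanding $A_{h^\sharp}-A_h$, we have
$$\delta A=\chi A_2+\chi'A_1+O(a\eta L)\mathbf 1_{I_L}$$
for a bounded constant matrix $A_2$. By (20), the error term contributes $\lesssim a\eta L\sqrt{L/\eta}\le a$.

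Let $A_*$ be block diagonal, with blocks $\left(\begin{smallmatrix}0&1\\-q_n&0\end{smallmatrix}\right)$ for $n<N$ and a zero block for $n=N$. Then $\Pi(A_*)=0$, so $\Pi(\lambda)\,\mathrm{Id}=(\lambda-A_*)\Pi_1(\lambda)$ for a matrix polynomial $\Pi_1$. Set
$$\mathcal N=\Pi_1(\partial_x)(gA_2+g'A_1).$$
This matrix function is supported in $I_L$ and satisfies
$$|\mathcal N|\lesssim aL,\qquad\mathcal N'-A_*\mathcal N=\chi A_2+\chi'A_1.$$
We have $\|\mathcal NY^0\|_*\lesssim aL$. Apart from the error term already treated, $Z^1-\mathcal NY^0$ solves $Z'=A_hZ+F$ with
$$F=-\mathcal N(Y^0)'+(A_h-A_*)\mathcal NY^0.$$
On $I_L$, both $Q_N$ and the differences $Q_n-q_n$ are $O(|Q_N|+\eta L)=O(w^{-4})$. By (21),
$$|F_n|\lesssim aL\quad(n<N),\qquad|F_{N,1}|\lesssim aL\,we^{-S},\qquad|F_{N,2}|\lesssim aL\,w^{-1}e^{-S}.$$
The first integrand in (20) is therefore $O(aL)$ on $I_L$ and zero elsewhere. This proves (25).

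### Step 5: comparison with the noise

By (17), (24) and (25), we have $D_*+a\lesssim c\sigma$. Together with (23), this bounds the local $L^2$ norm of $\delta U$ by $Cc\sigma\mathcal E$.

Now $\delta U$ solves (10) with a right-hand side in divergence form. The data of this right-hand side have local $H^1$ norm at most $Ca$ times the local $H^2$ norm of $U^\sharp$, hence at most $Ca\mathcal E$. The local $H^2$ estimate and Sobolev embedding give
$$|d^\sharp(x)-d(x)|\lesssim c\sigma\,\mathcal E(x).\tag{26}$$

It remains to compare $\mathcal E$ with the right side of (3). Let $I$ be the interval with centre $x$ and half-length $w(x)^2\le\eta^{-1/3}$. On $I$ we have $|Q_N|\lesssim w(x)^{-4}$. Rescaling the equation for $\psi_-$ to a unit interval and using (19), we get
$$w(x)e^{-S(x)}\asymp|\psi_-(x)|+w(x)^2|\psi_-'(x)|\lesssim\Big(\frac1{|I|}\int_I|\psi_-|^2\Big)^{1/2}.$$
By (22) and Lemma 5, $d$ differs from $(2/h)^{1/2}Y^0_{N,1}$ by $O(\eta\mathcal E)=O(1)$ in local $L^2$ norm. Since $|Y^0_{N,1}|\asymp|\psi_-|$ and $|I|\gtrsim1$,
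$$\mathcal E(x)\lesssim1+\sup_{|x'-x|\le\eta^{-1/3}}|d(x')|.$$

For small $c$, (26) now shows that the exact data $d_k^\sharp$ of $h^\sharp$ satisfy (3) for $h$, at every $x\in\mathbb R$ and every $k\in\mathcal K$. The two widths differ at $0$ by a constant multiple of $\mathcal R_m$. This proves Theorem 1(b). ∎

## References

1. A. Niclas, L. Seppecher, *Reconstruction of smooth shape defects in waveguides using locally resonant frequencies*, arXiv:2206.06441.
2. É. Bonnetier, A. Niclas, L. Seppecher, G. Vial, *The Helmholtz problem in slowly varying waveguides at locally resonant frequencies*, arXiv:2202.08179.
3. A. Niclas, L. Seppecher, *Layer stripping approach to reconstruct shape variations in waveguides using locally resonant frequencies*, SIAM J. Appl. Math. 84 (2024), 75–96; arXiv:2212.07121.
4. *High sensibility imaging of defects in elastic waveguides using near resonance frequencies*, HAL hal-03861288.
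5. *Adiabatic Lamb modes in 3D tapered waveguides: Cut-off effects and ZGV resonances*, arXiv:2601.08337.
6. S. Andrieux, A. Ben Abda, *Identification of planar cracks by complete overdetermined data: inversion formulae*, Inverse Problems 12 (1996).
7. P. G. Kaup, F. Santosa, M. Vogelius, *Method for imaging corrosion damage in thin plates from electrostatic data*, Inverse Problems 12 (1996).
8. K. Kirchgässner, *Wave-solutions of reversible systems and applications*, J. Differential Equations 45 (1982).
9. F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
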